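\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PV}{\mathrm{P.V.}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Nonlocal minimal surfaces with sublinear growth]{An elementary proof of the flatness of nonlocal minimal surfaces with sublinear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cozzi and Valdinoci proved that half-spaces are the only stationary sets of the fractional perimeter whose boundary grows sublinearly at infinity. We give a short proof of their theorem in its full generality, that is, for measurable sets that are stationary in the viscosity sense. The proof uses no barrier construction and no regularity theory. The equation is only tested with balls, at one point for sets of catenoid type and at two points for sets of graph type.
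\end{abstract}

\maketitle

\section{Introduction}

\noindent
Nonlocal minimal surfaces were introduced by Caffarelli, Roquejoffre, and Savin~\cite{CRS10} as the boundaries of the minimizers of a fractional perimeter of order~$\alpha\in(0,1)$. The Euler--Lagrange equation of this problem prescribes the vanishing of the nonlocal mean curvature
$$
H_\alpha[F](x):=\PV\int_{\R^{n+1}}\frac{\sigma_F(x+h)}{|h|^{n+1+\alpha}}\,dh,
\qquad\mbox{where }\sigma_F:=\chi_{F^c}-\chi_F
$$
and~$F^c:=\R^{n+1}\setminus F$.

We are concerned with solutions of this equation that need not be minimizers, nor have any regularity. As in~\cite{CV20}, a measurable set~$E\subseteq\R^{n+1}$ is called \emph{$\alpha$-stationary} if, whenever~$x\in\partial E\cap\partial F$ and~$F$ is a measurable set with~$C^2$ boundary near~$x$,
\begin{itemize}
\item $F\subseteq E$ implies~$H_\alpha[F](x)\ge0$;
\item $F\supseteq E$ implies~$H_\alpha[F](x)\le0$.
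\end{itemize}
This property is preserved by isometries, by dilations, and by passing to the complement.
\medskip

A notable example, for~$n=2$ and~$\alpha$ close to~$1$, is the nonlocal catenoid of D\'avila, del Pino, and Wei~\cite{DDPW18}. Its ends grow linearly, whereas those of the classical catenoid grow logarithmically. Cozzi and Valdinoci showed that no slower growth is possible.

\begin{theorem}[{\cite[Theorem~1]{CV20}}]\label{main}
Let~$n\ge1$ and~$\alpha\in(0,1)$. Let~$\varphi:[0,+\infty)\to(0,+\infty)$ be a continuous function with~$\varphi(t)/t\to0$ as~$t\to+\infty$, and let~$E\notin\{\varnothing,\R^{n+1}\}$ be an~$\alpha$-stationary set such that
\begin{equation}\label{trap}
\partial E\subseteq\Big\{x=(x',x_{n+1})\in\R^{n+1}:|x_{n+1}|<\varphi(|x'|)\Big\}.
\end{equation}
Then~$E$ is a half-space.
\end{theorem}

The two trivial sets are tacitly excluded in~\cite{CV20} as well. By a half-space we mean a set lying between an open half-space and its closure.

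The proof in~\cite{CV20} distinguishes two cases. Sets of catenoid type are ruled out by sliding a family of barriers, whose construction relies on the curvature of the cones studied in~\cite{DDPW18}. Sets of graph type are treated by a blow-down and the~$C^{1,\beta}$ regularity theorem for flat sets~\cite[Theorem~6.1]{CRS10}. That theorem rests on a Harnack inequality, a compactness argument, a Liouville theorem for the linearized equation, and an iteration. Moreover, it is stated for minimizers, so its proof has to be revisited in order to cover~$\alpha$-stationary sets.

The purpose of this note is to prove Theorem~\ref{main} directly from the definition, without any of these tools. We keep from~\cite{CV20} the division into two cases and the blow-down. In the first case, one touching ball replaces the barriers. In the second, the regularity theorem is replaced by a Lipschitz bound, Proposition~\ref{cone}, which we obtain by maximizing an explicit function of two points.
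\medskip

Doubling the variables with a strictly concave modulus is the method of Ishii and Lions~\cite{IL90}. It was adapted to integro-differential equations by Barles, Chasseigne, Ciomaga, and Imbert~\cite{BCCI12}, and used to prove nonlocal Liouville theorems by Biswas, Quaas, and Topp~\cite{BQT24}. In a geometric setting, the closest argument that we know is due to Cameron~\cite{C19}. He used moduli of continuity to show that the fractional mean curvature flow turns a set at bounded distance from a Lipschitz subgraph into a Lipschitz subgraph. The way in which we test the equation with a ball is standard, see for instance~\cite[Subsection~2.1]{CT26}. The principle behind our first case, namely that a touching ball forces a stationary set to have positive density, is also used by Cozzi and Thompson~\cite[Subsection~2.4]{CT26}. What we add is a way to carry out the two-point argument for arbitrary measurable sets under a local flatness assumption, by comparing the set with a single translate of itself.

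Among related results, we mention the rigidity theorems for nonlocal minimal graphs with linear growth~\cite{CC19,CFL21} and the half-space theorem of~\cite{CT26}, which assumes a constant one-sided bound and, for~$n\ge2$, some regularity. An improvement of flatness for sets of locally finite fractional perimeter that are stationary under inner variations was recently obtained in~\cite{WW26}. None of the cited results is used below.

\section{Proof of Theorem~\ref{main}}

\noindent
Throughout, $\gamma:=\min\{\alpha,1-\alpha\}$, and~$c$, $C$ denote positive constants that depend only on~$n$ and~$\alpha$.

We translate a point~$a\in\partial E$ to the origin and replace~$\varphi(t)$ with~$|a_{n+1}|+\max_{[0,t+|a'|]}\varphi$. This preserves the hypotheses, so we may assume that~$0\in\partial E$ and that~$\varphi$ is non-decreasing. The two regions~$\{\pm x_{n+1}\ge\varphi(|x'|)\}$ are connected and, by~\eqref{trap}, do not meet~$\partial E$. Hence each of them lies in~$E$ or in~$E^c$. Passing to the complement if necessary, we find that~$E$ is either of \emph{catenoid type},
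\begin{equation}\label{cat}
E\subseteq\big\{|x_{n+1}|<\varphi(|x'|)\big\},
\end{equation}
or of \emph{graph type},
\begin{equation}\label{gra}
E\subseteq\big\{x_{n+1}<\varphi(|x'|)\big\}\quad\mbox{and}\quad E^c\subseteq\big\{x_{n+1}>-\varphi(|x'|)\big\}.
\end{equation}
In the ball~$B_R$, the dilated set~$\lambda E$ satisfies the same inclusions with~$\varphi(|x'|)$ replaced by the constant~$\lambda\varphi(R/\lambda)$, and
\begin{equation}\label{down}
\lim_{\lambda\to0^+}\lambda\,\varphi(R/\lambda)=0\quad\mbox{for every }R>0.
\end{equation}

In both cases we work with a truncated curvature, which makes sense for every measurable set~$A$ at every point~$x\in\R^{n+1}$. For~$\delta\in(0,1)$, we put
$$
H^\delta[A](x):=\int_{\R^{n+1}}\sigma_A(x+h)\,k_\delta(h)\,dh,
\qquad\mbox{where }k_\delta(h):=\frac{\chi_{\{\delta<|h|<1/\delta\}}(h)}{|h|^{n+1+\alpha}}.
$$
The kernel~$k_\delta$ is a~$BV$ function. Its total variation, including the jumps on the two spheres, is at most~$C\delta^{-1-\alpha}$. Thus~$\|k_\delta(\cdot-x)-k_\delta(\cdot-y)\|_{L^1}\le C\delta^{-1-\alpha}|x-y|$, and therefore
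\begin{equation}\label{lip}
\big|H^\delta[A](x)-H^\delta[A](y)\big|\le C\delta^{-1-\alpha}|x-y|.
\end{equation}
Stationarity will be used only through the following observation.

\begin{lemma}\label{touch}
Let~$A$ be~$\alpha$-stationary, $x\in\overline A$, $\delta\in(0,1)$, and~$M\ge1$. Suppose that there is a vector~$\nu$ with~$|\nu|\ge1/2$ such that
$$
\nu\cdot h\le M|h|^2\quad\mbox{whenever }|h|<\delta\mbox{ and }x+h\in A.
$$
Then~$H^\delta[A](x)\le CM\delta^\gamma$.
\end{lemma}

\begin{proof}
We may take~$x=0$. The set
$$
F:=(A\setminus B_\delta)\cup\big\{h\in B_\delta:\nu\cdot h\le M|h|^2\big\}
$$
contains~$A$, and in~$B_\delta$ it coincides with the complement of a ball whose boundary passes through the origin. Hence~$0\in\partial A\cap\partial F$ and~$H_\alpha[F](0)\le0$.

Almost everywhere in~$B_\delta$ we have~$\sigma_F(h)=\operatorname{sign}(\nu\cdot h)-2\chi_S(h)$, with~$S:=\{0<\nu\cdot h\le M|h|^2\}$. The first term is odd and does not contribute to the principal value, while~$S\cap\partial B_t$ has area at most~$CMt^{n+1}$. Splitting the integral at~$|h|=\delta$ and~$|h|=1/\delta$, we get
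\[
0\ge H_\alpha[F](0)\ge-CM\delta^{1-\alpha}+H^\delta[A](0)-C\delta^\alpha.\qedhere
\]
\end{proof}

\subsection{Sets of catenoid type}

We first show that this case does not occur.

\begin{theorem}\label{thmcat}
Under the assumptions above,~\eqref{cat} cannot hold.
\end{theorem}

\begin{proof}
Assume~\eqref{cat}, and let~$x^\lambda$ be a point of~$\overline{\lambda E}$ nearest to~$e_{n+1}$. Since~$0\in\overline{\lambda E}$, we have~$|x^\lambda|\le2$. By~\eqref{cat} and~\eqref{down}, it follows that~$|e_{n+1}-x^\lambda|\ge1/2$ for small~$\lambda$. If~$x^\lambda+h\in\lambda E$, then~$|x^\lambda+h-e_{n+1}|\ge|x^\lambda-e_{n+1}|$, that is, $2(e_{n+1}-x^\lambda)\cdot h\le|h|^2$. So Lemma~\ref{touch} gives
$$
H^\delta[\lambda E](x^\lambda)\le C\delta^\gamma\quad\mbox{for every }\delta\in(0,1).
$$
We fix~$\delta$ and let~$\lambda\to0$. By~\eqref{cat} and~\eqref{down}, the measure of~$\lambda E\cap B_{2+1/\delta}$ tends to zero. Hence the left-hand side tends to~$\int k_\delta=c\,(\delta^{-\alpha}-\delta^\alpha)$, which is a contradiction if~$\delta$ is small.
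\end{proof}

\subsection{Sets of graph type}

The next statement completes the proof of Theorem~\ref{main}.

\begin{theorem}\label{thmgra}
Under the assumptions above, if~\eqref{gra} holds, then~$\{x_{n+1}<0\}\subseteq E\subseteq\{x_{n+1}\le0\}$.
\end{theorem}

We deduce it from the following estimate, according to which a sufficiently flat boundary lies between two cones of small slope.

\begin{proposition}\label{cone}
For every~$\varepsilon\in(0,1/4]$ there are~$r,\eta>0$, depending only on~$n$, $\alpha$, and~$\varepsilon$, with the following property. If~$E$ is~$\alpha$-stationary, $0\in\partial E$, and
\begin{equation}\label{flat}
E\cap B_1\subseteq\{x_{n+1}\le\eta\},\qquad E^c\cap B_1\subseteq\{x_{n+1}\ge-\eta\},
\end{equation}
then~$|z_{n+1}|\le\varepsilon|z|$ for every~$z\in\partial E\cap B_r$.
\end{proposition}

\begin{remark}
The idea is as follows. If the conclusion fails, a maximization produces two boundary points~$x$ and~$y$ such that, at the scale~$|x-y|$, the set~$E-x$ is almost contained in~$E-y$. The curvatures at~$x$ and~$y$ vanish, so the two translates almost coincide. But the same maximization shows that the line through~$y$ and~$x$ is well inside~$E$ before it reaches~$y$, and well outside~$E$ after it passes~$x$. Thus~$E$ is not almost invariant under the translation by~$x-y$.
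\end{remark}

\begin{proof}[Proof of Proposition~\ref{cone}]
Let~$\beta:=\frac{\gamma}{12(n+1)}$ and define~$r\in(0,1/2)$ by~$(2r)^\beta=\varepsilon/2$. Suppose that the conclusion fails at some point~$z$. Replacing~$E$ with~$-(E^c)$ if necessary, we may assume that~$z_{n+1}>\varepsilon|z|$. We will reach a contradiction if~$\eta$ is small in terms of~$n$, $\alpha$, and~$\varepsilon$.
\smallskip

\noindent\emph{Step 1: choice of two points.}
Let~$(x,y)$ be a maximum point of
$$
\Phi(x,y):=x_{n+1}-y_{n+1}-\varepsilon|x-y|+|x-y|^{1+\beta}-|y|^2
$$
on the compact set~$(\overline E\cap\overline{B_r})\times(\overline{E^c}\cap\overline{B_r})$, and put~$d:=|x-y|$. Since~$\Phi(x,y)\ge\Phi(z,0)>0$, the choice of~$r$ and~\eqref{flat} give
$$
\frac{\varepsilon d}{2}+|y|^2<x_{n+1}-y_{n+1}\le\min\{d,2\eta\}.
$$
Thus~$0<d<4\eta/\varepsilon$ and~$|y|^2<d$. We write~$d=\delta^6$, so that~$|y|<\delta^3$. By the choice of~$\eta$, we may and do assume from now on that~$\delta$ is as small as needed.

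We rescale by setting
$$
A:=\frac{E-y}{d},\qquad u:=\frac{x-y}{d},\qquad G(v):=v_{n+1}-\varepsilon|v|+d^\beta|v|^{1+\beta}.
$$
Then~$A$ is~$\alpha$-stationary, $|u|=1$, $u\in\overline A$, and~$0\in\overline{A^c}$. Also~$G(u)>0$, because~$\Phi(x,y)=d\,G(u)-|y|^2$. Since~$y+d\,B_{2/\delta}\subseteq B_r$, maximality gives~$\Phi(y+dp,y+dq)\le\Phi(x,y)$ for all~$p\in\overline A\cap B_{2/\delta}$ and~$q\in\overline{A^c}\cap B_{1/\delta}$. After division by~$d$, we obtain, for all such~$p$ and~$q$,
\begin{equation}\label{max}
G(p-q)\le G(u)+2y\cdot q+d|q|^2\le G(u)+3\delta^2.
\end{equation}
Moreover, since~$\varepsilon\le1/4$ and~$d$ is small,
\begin{equation}\label{grad}
|\nabla G-e_{n+1}|\le\frac13\quad\mbox{and}\quad|D^2G|\le C\quad\mbox{in }B_2\setminus B_{1/4}.
\end{equation}

\noindent\emph{Step 2: the set~$A$ is close to one of its translates.}
Let~$|h|<\delta$. We use the first inequality in~\eqref{max} with~$(p,q)=(u+h,0)$ and with~$(p,q)=(u,h)$. By Taylor's formula,
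\begin{align*}
\nabla G(u)\cdot h&\le C|h|^2\quad\mbox{if }u+h\in A,\\
-\big(\nabla G(u)+2y\big)\cdot h&\le C|h|^2\quad\mbox{if }h\in A^c.
\end{align*}
Both~$\nabla G(u)$ and~$\nabla G(u)+2y$ have length at least~$1/2$. Lemma~\ref{touch}, applied to~$A$ at~$u$ and to~$A^c$ at~$0$, yields
\begin{equation}\label{curv}
H^\delta[A](u)-H^\delta[A](0)\le C\delta^\gamma.
\end{equation}

Now let~$w:=u+6\delta^2e_{n+1}$. By~\eqref{grad}, we have~$G(w)\ge G(u)+4\delta^2$. In view of~\eqref{max}, there is no~$q\in B_{1/\delta}$ such that~$q\notin A$ and~$q+w\in A$. In other words,
$$
f(q):=\chi_A(q)-\chi_A(q+w)\ge0\quad\mbox{for all }q\in B_{1/\delta}.
$$
On the other hand, by~\eqref{lip} and~\eqref{curv},
\begin{equation}\label{upper}
2\int_{\R^{n+1}} f\,k_\delta=H^\delta[A](w)-H^\delta[A](0)\le C\delta^{-1-\alpha}\delta^2+C\delta^\gamma\le C\delta^\gamma.
\end{equation}

\noindent\emph{Step 3: the two sets cannot be so close.}
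Put~$\rho:=\beta d^\beta/10$. As~$6\beta<2$, we have~$\rho\ge12\delta^2$. Since~$G(u)>0$ and~$(3/2)^{1+\beta}-3/2\ge\beta/2$,
$$
G\Big(\frac{3u}{2}\Big)=\frac32\,G(u)+d^\beta\bigg(\Big(\frac32\Big)^{1+\beta}-\frac32\bigg)\ge G(u)+5\rho.
$$
By~\eqref{grad}, it follows that
\begin{equation}\label{big}
G\ge G(u)+\rho>G(u)+3\delta^2\quad\mbox{in }B_{2\rho}(3u/2).
\end{equation}
Let~$q\in B_\rho(-u/2)$. Both~$u-q$ and~$q+2w$ belong to~$B_{2\rho}(3u/2)$. Comparing~\eqref{big} with~\eqref{max} for the pairs~$(u,q)$ and~$(q+2w,0)$, we see that~$q\in A$ and~$q+2w\notin A$. Therefore
$$
f(q)+f(q+w)=\chi_A(q)-\chi_A(q+2w)=1\quad\mbox{for all }q\in B_\rho(-u/2).
$$
The balls~$B_\rho(-u/2)$ and~$B_\rho(w-u/2)$ are disjoint and lie in~$\{\delta<|q|<1\}$, where~$k_\delta\ge1$. As~$fk_\delta\ge0$ everywhere, we conclude that
$$
\int_{\R^{n+1}} f\,k_\delta\ge|B_\rho|=c\,\delta^{6\beta(n+1)}=c\,\delta^{\gamma/2}.
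$$
For small~$\delta$ this contradicts~\eqref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmgra}]
Fix~$z\in\partial E$ and~$\varepsilon\in(0,1/4]$, and let~$r$ and~$\eta$ be given by Proposition~\ref{cone}. By~\eqref{gra} and~\eqref{down}, for small~$\lambda$ the set~$\lambda E$ satisfies~\eqref{flat}, and~$\lambda z\in\partial(\lambda E)\cap B_r$. Hence~$|z_{n+1}|\le\varepsilon|z|$. Letting~$\varepsilon\to0$, we get~$\partial E\subseteq\{x_{n+1}=0\}$. Each of the two open half-spaces bounded by this hyperplane is then contained in~$E$ or in~$E^c$. By~\eqref{gra}, the lower one lies in~$E$ and the upper one in~$E^c$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCCI12}
G.~Barles, E.~Chasseigne, A.~Ciomaga, C.~Imbert,
\emph{Lipschitz regularity of solutions for mixed integro-differential equations},
J. Differential Equations \textbf{252} (2012), 6012--6060.

\bibitem{BQT24}
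A.~Biswas, A.~Quaas, E.~Topp,
\emph{Nonlocal Liouville theorems with gradient nonlinearity},
arXiv:2407.16147.

\bibitem{CC19}
X.~Cabr\'e, M.~Cozzi,
\emph{A gradient estimate for nonlocal minimal graphs},
Duke Math. J. \textbf{168} (2019), 775--848.

\bibitem{CRS10}
L.~Caffarelli, J.-M.~Roquejoffre, O.~Savin,
\emph{Nonlocal minimal surfaces},
Comm. Pure Appl. Math. \textbf{63} (2010), 1111--1144.

\bibitem{C19}
S.~Cameron,
\emph{Eventual regularization of fractional mean curvature flow},
arXiv:1905.09184.

\bibitem{CFL21}
M.~Cozzi, A.~Farina, L.~Lombardini,
\emph{Bernstein-Moser-type results for nonlocal minimal graphs},
Comm. Anal. Geom. \textbf{29} (2021), 761--777.

\bibitem{CT26}
M.~Cozzi, J.~Thompson,
\emph{A half-space theorem for nonlocal minimal surfaces},
arXiv:2604.27628.

\bibitem{CV20}
M.~Cozzi, E.~Valdinoci,
\emph{On the growth of nonlocal catenoids},
Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. \textbf{31} (2020), 237--248.

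\bibitem{DDPW18}
J.~D\'avila, M.~del Pino, J.~Wei,
\emph{Nonlocal $s$-minimal surfaces and Lawson cones},
J. Differential Geom. \textbf{109} (2018), 111--175.

\bibitem{IL90}
H.~Ishii, P.-L.~Lions,
\emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations},
J. Differential Equations \textbf{83} (1990), 26--78.

\bibitem{WW26}
K.~Wang, Y.~Wang,
\emph{Improvement of flatness for stationary nonlocal minimal surfaces},
arXiv:2612.16649.

\end{thebibliography}

\end{document}
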